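\documentclass{article}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\title{Boundary Algebras of Positroids, One Strand at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmIntro}{Theorem}
\renewcommand{\thethmIntro}{\Alph{thmIntro}}
\theoremstyle{definition}
\newtheorem{exIntro}[thmIntro]{Example}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remk}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}

\begin{document}

\maketitle

\begin{abstract}
The boundary algebra of a consistent dimer model on a disk is spanned by the paths between boundary vertices. Berggren and Serhiyenko computed its arrows from the decorated permutation or Grassmann necklace of the associated positroid, and gave a presentation of the algebra. We give a short proof of their theorems. The main step is that a minimal path which crosses a strand on its way to the start of that strand may be rerouted backwards along the strand. The arrows and relations then follow by counting.
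\end{abstract}

\section{Introduction}

Dimer models on a disk are planar quivers in which every face is an oriented cycle. Such a quiver $Q$ comes with a \emph{dimer algebra} $A_Q$, whose paths between boundary vertices span the \emph{boundary algebra} $B_Q$. It also comes with a family of curves, called \emph{strands}, which permute its boundary arrows. When $Q$ is \emph{consistent}, this permutation $\pi$ is the decorated permutation of a connected positroid~\cite{Pos}, and one would like to describe $B_Q$ in terms of $\pi$.

The motivation comes from cluster algebras. Scott's cluster structure on the Grassmannian~\cite{Scott} was categorified by Jensen-King-Su~\cite{JKS} using an algebra which Baur-King-Marsh~\cite{BKM} identified as a boundary algebra. For a general connected positroid, Pressland~\cite{Pre} used the completion of $B_Q$ to categorify the cluster structure of Galashin-Lam~\cite{GL}; see~\cite{Rio,Wu} for recent developments. Berggren and Serhiyenko~\cite{BS24} described $B_Q$ explicitly in this generality. We give a short proof of their three theorems, which we now state.

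Number the boundary vertices $1,\dots,n$ clockwise, and give the number $j$ to the boundary arrow joining $j$ and $j+1$. The strand $z_j$ runs from arrow $j$ to arrow $\pi(j)$. Indices are taken modulo $n$ and intervals are clockwise, so that $[u,v)=\{u,u+1,\dots,v-1\}$ and $[u,u)=\emptyset$. Let $r_{uv}$ be the minimal path from $u$ to $v$, which is unique up to equivalence. For distinct boundary vertices $u$ and $v$, it is \emph{arrow-defining} if no equivalent path visits a third boundary vertex. These paths are the arrows of the Gabriel quiver of $B_Q$.

Let $x_j:j\to j+1$ and $y_j:j+1\to j$ be the minimal paths between neighboring boundary vertices, and put $x=\sum_j x_j$ and $y=\sum_j y_j$. The \emph{relation numbers} $X(u,v)$ and $Y(u,v)$ compare $r_{uv}$ with the two ways of going around the boundary:
\[
\bx_{uv}:=x_ux_{u+1}\cdots x_{v-1}=r_{uv}(xy)^{X(u,v)},\qquad
\by_{uv}:=y_{u-1}y_{u-2}\cdots y_v=r_{uv}(xy)^{Y(u,v)}.
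\]

\begin{thmIntro}[\cite{BS24}; see Section~\ref{ssec:perm}]\label{thm:A}
Let $u\neq v$ be boundary vertices of a consistent dimer model with permutation $\pi$. Then $r_{uv}$ is arrow-defining exactly when
\begin{enumerate}
\item each $w\in(v,u)$ admits some $j\in[v,w)$ with $\pi(j)\in[w,u)$, and
\item each $w\in(u,v)$ admits some $j\in[w,v)$ with $\pi(j)\in[u,w)$.
\end{enumerate}
Moreover, $Y(u,v)=\#\{j\in[v,u):\pi(j)\in(j,u)\}$ and $X(u,v)=\#\{j\in[u,v):\pi(j)\in[u,j)\}$.
\end{thmIntro}

For a vertex $u$, let $I_u$ be the set of all $j$ such that $u$ lies to the right of $z_j$. The sequence $(I_1,\dots,I_n)$ is the \emph{Grassmann necklace} of $Q$.

\begin{thmIntro}[\cite{BS24}; see Section~\ref{ssec:neck}]\label{thm:B}
In the same setting, $r_{uv}$ is arrow-defining exactly when
\begin{enumerate}
\item $I_w\not\supseteq I_u\cap I_v$ for each $w\in(v,u)$, and
\item $I_w\not\subseteq I_u\cup I_v$ for each $w\in(u,v)$.
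\end{enumerate}
Moreover, $Y(u,v)=|[v,u)\cap I_u\cap I_v|$ and $X(u,v)=|[u,v)\setminus(I_u\cup I_v)|$.
\end{thmIntro}

Let $k=\#\{j\in[n]:j<\pi(j)\}$ be the number of noninversions of $\pi$. Define a quiver $Q^\pi_\circ$ on $[n]$ with arrows $x_j:j\to j+1$ and $y_j:j+1\to j$ for all $j$, together with an arrow $\alpha_{uv}:u\to v$ whenever $u$ and $v$ are not cyclically adjacent and $r_{uv}$ is arrow-defining. Let $I^\pi_\circ\subseteq\C Q^\pi_\circ$ be the smallest cancellative ideal (Definition~\ref{def:canc}) containing
\begin{equation}\label{eq:rels}
xy-yx,\qquad x^k-y^{n-k},\qquad \by_{uv}-\alpha_{uv}(xy)^{Y(u,v)}\quad\text{for each arrow }\alpha_{uv}.
\end{equation}
(In~\cite{BS24} the last family is added up into one element. This generates the same ideal, since the summands have different pairs of endpoints.) By Theorem~\ref{thm:A}, the quiver and the ideal depend only on $\pi$.

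\begin{thmIntro}[\cite{BS24}; see Section~\ref{sec:pres}]\label{thm:C}
For a consistent dimer model $Q$ with permutation $\pi$, we have $B_Q\cong\C Q^\pi_\circ/I^\pi_\circ$.
\end{thmIntro}

The proof in~\cite{BS24} determines the leftmost and rightmost minimal paths between two boundary vertices by analyzing the families of strands which support them. To pass from strands to permutations, it replaces $Q$ by the model of a Le-diagram, using the invariance of $B_Q$ under local moves. We never determine a minimal path. We ask only what happens when one is extended by a single step along the boundary, and the answer involves a single strand:
\begin{equation}\label{eq:intro}
r_{uj}\,x_j\text{ is minimal if }j\in I_u,\qquad\qquad r_{u,j+1}\,y_j\text{ is minimal if }j\notin I_u.
\end{equation}
Iterating this rule gives the relation numbers. A difference of relation numbers then tells us whether $r_{uv}$ factors through a given boundary vertex.

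The closest earlier work is that of \c{C}anak\c{c}\i-King-Pressland. In the language of modules, and up to conventions, the rule~\eqref{eq:intro} is their theorem that a projective $A_Q$-module restricts on the boundary to the rank one module given by its strand label~\cite[Theorem 1]{CKP}, which extends the Grassmannian case~\cite{BKM}. Their proof constructs projective resolutions of all perfect matching modules and uses these to recognize the projective ones. Our contribution is a direct proof of~\eqref{eq:intro} by rerouting one path, and the short derivation of Theorems~\ref{thm:A}--\ref{thm:C} from it.

Two ingredients of this proof are borrowed. The wedges of Section~\ref{ssec:wedge} and their perfect matchings are due to Muller-Speyer~\cite{MS}. The observation that the paths running backwards beside a strand avoid a suitable matching was used on the torus by Broomhead~\cite[Chapter 4]{Bro}, and such return paths also appear in~\cite{BS24}. We prove what we need of both. Beyond the basic properties of dimer algebras, the only result we quote is the equivalence of the two usual definitions of consistency, which is also the starting point of~\cite{BS24}.

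\begin{exIntro}
Take $\pi=256134$, the running example of~\cite{BS24}, with $u=3$ and $v=1$. Here $I_3=\{1,3,4\}$. Of the two steps in $y_2y_1$, one has its index in $I_3$. Of the four steps in $x_3x_4x_5x_6$, two have their index outside $I_3$. Hence $Y(3,1)=1$ and $X(3,1)=2$. The strand $1\mapsto2$ verifies the first condition of Theorem~\ref{thm:A}, and the strands $5\mapsto3$ and $6\mapsto4$ verify the second. We obtain an arrow $\alpha_{31}$ with $\alpha_{31}xy=y_2y_1$.
\end{exIntro}

Section~\ref{sec:back} fixes definitions, and Section~\ref{sec:min} proves~\eqref{eq:intro}. We deduce Theorems~\ref{thm:A} and~\ref{thm:B} in Section~\ref{sec:calc} and Theorem~\ref{thm:C} in Section~\ref{sec:pres}.

\section{Background on Dimer Models}\label{sec:back}

This section collects standard material, with the conventions of~\cite{BS24}. Paths compose from left to right, $t(p)$ and $h(p)$ are the first and last vertices of a path $p$, and $e_v$ is the constant path at $v$.

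\subsection{Dimer Algebras and Strands}

\begin{defn}
A \emph{dimer model} is a finite loopless quiver $Q$ embedded in a closed disk, such that the boundary circle is a union of arrows and the complement of $Q$ consists of open disks, the \emph{faces}, each bounded by an oriented cycle. An internal arrow $\alpha$ lies on a clockwise face $\alpha R_\alpha^{cl}$ and a counter-clockwise face $\alpha R^{cc}_\alpha$. The \emph{dimer algebra} $A_Q$ is the quotient of $\C Q$ by the relations $R_\alpha^{cl}=R_\alpha^{cc}$. The \emph{boundary algebra} is $B_Q=eA_Qe$, where $e=e_1+\dots+e_n$.
\end{defn}

Two paths are \emph{equivalent} if they agree in $A_Q$. Since the relations are differences of paths, the equivalence classes form a basis of $A_Q$. All face cycles starting at a vertex $v$ have the same class $f_v$, and $f=\sum_vf_v$ is central.

Boundary arrow $j$ and the rest of its face are two paths in opposite directions between $j$ and $j+1$. We name them $x_j:j\to j+1$ and $y_j:j+1\to j$, the arrow itself being $x_j$ if it points clockwise. (Their minimality will follow from Proposition~\ref{prop:key}.) Both $x_jy_j$ and $y_jx_j$ are face cycles, so $xy=yx=ef$.

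\begin{defn}
Inside each face, draw an oriented segment from the midpoint of each arrow to the midpoint of the next arrow. Each segment cuts off one corner of the face, and together they bound an open polygon, the \emph{core} of the face. Continue a segment which arrives at an internal arrow by the segment leaving that arrow in the other face. The resulting maximal curves are the \emph{strands}.
\end{defn}

Thus strands pass twice through the midpoint of each internal arrow. At each boundary arrow, one strand starts and one ends. The arrows met by a strand form a path in $Q$, any two successive arrows of which are successive in a face.

\subsection{Consistency}

\begin{thm}[{\cite[Corollary 4.14]{BS23}; see also~\cite[Proposition 2.15]{CKP}}]\label{thm:cons}
The following conditions on a dimer model are equivalent.
\begin{enumerate}
\item[\textup{(S)}] No strand is closed or meets itself, even at its endpoints, and no two strands pass through two common points in the same order.
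\item[\textup{(T)}] For all vertices $u,v$ there is a path $r_{uv}$ such that each path $p$ from $u$ to $v$ is equivalent to $r_{uv}f^{C(p)}$ for a unique integer $C(p)\geq0$.
\end{enumerate}
\end{thm}

A model satisfying these conditions is \emph{consistent}, or \emph{thin}. We fix such a model $Q$ from now on.

By (T), the elements $r_{uv}f^c$ form a basis of $A_Q$. A path $p$ is \emph{minimal} if $C(p)=0$. Subpaths of minimal paths are minimal because $f$ is central. Both sides of each defining relation are nonconstant, so $e_v$ is equivalent to no other path. It follows that $r_{vv}=e_v$ and that a minimal path never repeats a vertex.

By (S), the strand $z_j$ starting at boundary arrow $j$ cuts the disk in two. The boundary vertices on its left form the interval $(j,\pi(j)]$ and those on its right form $(\pi(j),j]$. For a boundary vertex $u$, this gives
\begin{equation}\label{eq:neck}
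j\in I_u\iff u\in(\pi(j),j].
\end{equation}
In particular, $I_1$ is the set of noninversions of $\pi$, and $I_{u+1}$ is obtained from $I_u$ by exchanging $u$ for $\pi^{-1}(u)$. Hence $|I_u|=k$ for all boundary vertices $u$.

\begin{defn}\label{def:canc}
An ideal $I$ of a path algebra is \emph{cancellative} if $a\xi b\in I$ implies $\xi\in I$ whenever $a,b$ are paths and $\xi$ is a linear combination of paths from $h(a)$ to $t(b)$. This property passes to intersections, so every subset lies in a smallest cancellative ideal.
\end{defn}

\section{Minimal Paths and Strands}\label{sec:min}

We first construct gradings which detect minimal paths. We then choose one adapted to the strand $z_j$ and use it to prove~\eqref{eq:intro}.

\subsection{Wedges and Gradings}\label{ssec:wedge}

\begin{defn}
From the midpoint of an arrow $\alpha$, follow both strands forward to the boundary. (If $\alpha$ is a boundary arrow, one of them stops at once.) By (S), these two rays meet only where they begin, so their union is a simple arc $\gamma_\alpha$ which cuts the disk in two and separates the ends of $\alpha$. The \emph{wedge} $W_\alpha$ is the side containing $h(\alpha)$.
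\end{defn}

The next lemma is part of~\cite[Theorem 5.3]{MS}; see also~\cite[Section 7]{CKP}.

\begin{lemma}\label{lem:wedge}
For every vertex $o$ and every face $F$, exactly one arrow $\alpha$ of $F$ satisfies $o\in W_\alpha$.
\end{lemma}
\begin{proof}
Write $F=\alpha_1\cdots\alpha_m$, with indices modulo $m$, and let $P$ be its core. We take $F$ to be clockwise; the other case is the mirror image. Let $\sigma_i$ be the side of $P$ from $\alpha_i$ to $\alpha_{i+1}$, and let $\rho_{i+1}$ be the remainder of the strand after $\sigma_i$. Then $\gamma_{\alpha_i}=\rho_i^{-1}\sigma_i\rho_{i+1}$. The corner $h(\alpha_i)$ lies to the left of $\sigma_i$, and $P$ lies to its right. No strand enters $P$, so $W_{\alpha_i}$ is the left side of $\rho_i^{-1}\sigma_i\rho_{i+1}$ and is disjoint from $P$.

Inside the disk, the oriented boundaries of $P,W_{\alpha_1},\dots,W_{\alpha_m}$ therefore add up to
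\[
-\sum_i\sigma_i+\sum_i(-\rho_i+\sigma_i+\rho_{i+1})=0.
\]
So the number of these regions containing a point does not change when the point crosses a strand. This number is $1$ on $P$, hence it is $1$ at $o$. Since $o\notin P$, the lemma follows.
\end{proof}

Fix a vertex $o$. Set $\deg_o\alpha=1$ if $o\in W_\alpha$ and $\deg_o\alpha=0$ otherwise, and extend additively to paths. By Lemma~\ref{lem:wedge}, every face has degree $1$. Thus $R^{cl}_\alpha$ and $R^{cc}_\alpha$ have the same degree, and $\deg_o$ is a grading of $A_Q$ in which $f$ has degree $1$. By (T), every path $p$ from $u$ to $v$ satisfies
\begin{equation}\label{eq:deg}
\deg_op=\deg_or_{uv}+C(p).
\end{equation}
In other words, the minimal paths are those of least degree among paths with the same ends.

\subsection{Rerouting along a Strand}

\begin{prop}\label{prop:key}
Let $\epsilon:a\to b$ be either $x_j$ or $y_j$. If a vertex $u$ lies on the same side of $z_j$ as $a$, then $r_{ua}\epsilon$ is minimal.
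\end{prop}
\begin{proof}
Let
\[
w_0\xrightarrow{\ \alpha_0\ }w_1\xrightarrow{\ \alpha_1\ }\cdots\xrightarrow{\ \alpha_m\ }w_{m+1}
\]
be the path formed by the arrows which $z_j$ meets. Then $\{w_0,w_1\}=\{a,b\}$, and the $w_i$ alternate between the two sides of $z_j$. Call $\alpha_i$ an \emph{exit} if it goes from the side of $a$ to the side of $b$. Every second $\alpha_i$ is an exit, and the first exit has tail $a$. Let $o$ be whichever of $w_m,w_{m+1}$ lies on the side of $b$, and write $\deg=\deg_o$.

\emph{Every exit $\alpha_i$ has degree $1$.} The arc $\gamma_{\alpha_i}$ contains the part of $z_j$ from $\alpha_i$ onward, so $w_{i},\dots,w_{m+1}$ also alternate between the two sides of $\gamma_{\alpha_i}$. As $o$ and $w_{i+1}$ are on the same side of $z_j$, they are on the same side of $\gamma_{\alpha_i}$. This says that $o\in W_{\alpha_i}$.

\emph{From the tail of any exit there is a path of degree $0$ to $a$.} Let $\alpha_i$ and $\alpha_{i+2}$ be successive exits. Then $\alpha_i\alpha_{i+1}$ is part of a face. This face has degree $1$ and $\deg\alpha_i=1$, so the rest of the face is a (possibly constant) path of degree $0$ from $w_{i+2}$ to $w_i$. Concatenating such paths leads back to the tail of the first exit.

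Now $z_j$ separates $u$ from $b$, so $r_{ub}$ contains an exit $\alpha$, say $r_{ub}=p\alpha q$. Let $s$ be a path of degree $0$ from $t(\alpha)$ to $a$. Since $ps$ runs from $u$ to $a$ and $\epsilon$ is part of a face,
\[
\deg(r_{ua}\epsilon)\leq\deg(ps)+1=\deg(p\alpha)\leq\deg r_{ub}.
\]
By~\eqref{eq:deg}, the path $r_{ua}\epsilon$ is minimal.
\end{proof}

Taking $u=a$ shows that $x_j$ and $y_j$ are minimal.

\begin{cor}\label{cor:step}
For every vertex $u$ and every $j\in[n]$, the following hold in $A_Q$.
\begin{enumerate}
\item If $j\in I_u$, then $r_{uj}x_j=r_{u,j+1}$ and $r_{u,j+1}y_j=r_{uj}f$.
\item If $j\notin I_u$, then $r_{u,j+1}y_j=r_{uj}$ and $r_{uj}x_j=r_{u,j+1}f$.
\end{enumerate}
\end{cor}
\begin{proof}
The vertex $j$ is to the right of $z_j$ and $j+1$ is to its left, so in each case the first equation is Proposition~\ref{prop:key}. Multiplying it by $y_j$, respectively $x_j$, gives the second.
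\end{proof}

\section{Counting Arrows and Relation Numbers}\label{sec:calc}

In this section $u$, $v$, $w$ are distinct boundary vertices. Recall that $X(u,v)=C(\bx_{uv})$ and $Y(u,v)=C(\by_{uv})$.

\subsection{Relation Numbers and Grassmannian Relations}

\begin{prop}\label{prop:numbers}
We have $Y(u,v)=|[v,u)\cap I_u|$ and $X(u,v)=|[u,v)\setminus I_u|$. Moreover, $x^k=y^{n-k}$ in $B_Q$.
\end{prop}
\begin{proof}
Start from $r_{uu}=e_u$ and append $y_{u-1},y_{u-2},\dots,y_v$ in turn. By Corollary~\ref{cor:step}, the step $y_j$ contributes a factor $f$ exactly when $j\in I_u$. This gives $Y(u,v)$. Likewise the step $x_j$ contributes a factor $f$ exactly when $j\notin I_u$, which gives $X(u,v)$.

Going once around the boundary gives $e_uy^n=e_uf^{|I_u|}=e_uf^k$ for all $u$. Hence $y^{n-k}f^k=y^nx^k=x^kf^k$, and multiplication by $f$ is injective by (T).
\end{proof}

\subsection{Decorated Permutations}\label{ssec:perm}

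\begin{proof}[Proof of Theorem~\ref{thm:A}]
By~\eqref{eq:neck}, an index $j\in[v,u)$ lies in $I_u$ exactly when $\pi(j)\in(j,u)$, and an index $j\in[u,v)$ lies outside $I_u$ exactly when $\pi(j)\in[u,j)$. So Proposition~\ref{prop:numbers} gives the stated relation numbers. In words, $Y(u,v)$ counts the steps $j\mapsto\pi(j)$ which go forward within the ordered interval $[v,u)$, and $X(u,v)$ counts those which go backward within $[u,v)$.

If $w\in(v,u)$, then $\by_{uv}=\by_{uw}\by_{wv}$. Comparing powers of $f$ on the two sides gives
\begin{equation}\label{eq:Y}
C(r_{uw}r_{wv})=Y(u,v)-Y(u,w)-Y(w,v)=\#\{j\in[v,w):\pi(j)\in[w,u)\},
\end{equation}
because a forward step within $[v,u)$ stays in $[w,u)$, stays in $[v,w)$, or goes from $[v,w)$ to $[w,u)$. If $w\in(u,v)$, then $\bx_{uv}=\bx_{uw}\bx_{wv}$, and in the same way
\begin{equation}\label{eq:X}
C(r_{uw}r_{wv})=X(u,v)-X(u,w)-X(w,v)=\#\{j\in[w,v):\pi(j)\in[u,w)\}.
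\end{equation}
Subpaths of minimal paths are minimal, so $r_{uv}$ is equivalent to a path through $w$ if and only if $C(r_{uw}r_{wv})=0$. Therefore $r_{uv}$ is arrow-defining if and only if the sets in~\eqref{eq:Y} and~\eqref{eq:X} are nonempty for all $w$.
\end{proof}

\subsection{Grassmann Necklaces}\label{ssec:neck}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The set in~\eqref{eq:Y} consists of those $j$ for which the interval $(j,\pi(j)]$ contains $w$ but neither $u$ nor $v$. By~\eqref{eq:neck}, it is $(I_u\cap I_v)\setminus I_w$. The set in~\eqref{eq:X} consists of those $j$ for which $(\pi(j),j]$ contains $w$ but neither $u$ nor $v$, so it is $I_w\setminus(I_u\cup I_v)$. This proves the criterion.

If $j\in[v,u)\cap I_u$, then $(j,\pi(j)]\subseteq(v,u)$, so $j\in I_v$. If $j\in[u,v)\setminus I_u$, then $(\pi(j),j]\subseteq(u,v)$, so $j\notin I_v$. The stated relation numbers thus agree with those of Proposition~\ref{prop:numbers}.
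\end{proof}

\section{Presenting Boundary Algebras}\label{sec:pres}

It remains to prove Theorem~\ref{thm:C}. As in~\cite{BS24}, we trade the arrows $\alpha_{uv}$ for boundary steps at the cost of powers of $xy$. Inverting $xy$ removes the need for a case analysis.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\phi:\C Q^\pi_\circ\to B_Q$ send $e_j$, $x_j$, $y_j$ to the elements of the same name, and $\alpha_{uv}$ to $r_{uv}$.

\emph{The map $\phi$ is surjective.} The image contains $xy=ef$, so it suffices to reach each $r_{uv}$ with $u\neq v$. Minimal paths repeat no vertex, so we may choose a minimal path from $u$ to $v$ with as many visits to boundary vertices as possible. Cut it at these vertices. Each piece is arrow-defining, since otherwise an equivalent piece would add a visit. So each piece is equivalent to some $x_j$, $y_j$, or $\phi(\alpha_{u'v'})$.

\emph{The kernel of $\phi$ contains $I^\pi_\circ$.} It contains the elements~\eqref{eq:rels} by Proposition~\ref{prop:numbers}, the identity $xy=yx=ef$, and the definition of $Y(u,v)$. It is also cancellative. Indeed, let $a$, $\xi$, $b$ be as in Definition~\ref{def:canc}. By (T), we have $\phi(\xi)=r_{h(a),t(b)}\,g(f)$ for a polynomial $g$. Then $\phi(a\xi b)=r_{t(a),h(b)}f^c\,g(f)$ for some $c\geq0$, and this vanishes only if $g=0$.

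\emph{The induced map $R:=\C Q^\pi_\circ/I^\pi_\circ\to B_Q$ is injective.} Put $\tau=xy=yx\in R$. It commutes with all $e_j$, $x_j$, and $y_j$, and it is not a zero divisor because $I^\pi_\circ$ is cancellative. It commutes with $\alpha_{uv}\tau^{Y(u,v)}=\by_{uv}$, and cancelling $\tau^{Y(u,v)}$ shows that it commutes with $\alpha_{uv}$. So $\tau$ is central and $R$ embeds in $R[\tau^{-1}]$. In this ring $y$ is invertible, and
\[
x=y^{-1}\tau,\qquad \alpha_{uv}=\by_{uv}\,\tau^{-Y(u,v)},\qquad y^n=y^kx^k=\tau^k.
\]
By the first two equations, every path from $u$ to $v$ equals $e_uy^l\tau^i$ for some integers $l,i$ with $l\equiv u-v\pmod n$. By the third, we may take $0\leq l<n$, so that $e_uy^l=\by_{uv}$ (where $\by_{uu}=e_u$). Hence every $\xi\in e_uRe_v$ satisfies $\xi\tau^N=\by_{uv}\,g(\tau)$ for some $N\geq0$ and some polynomial $g$. If $\xi$ maps to zero, then $\by_{uv}\,g(f)=0$ in $B_Q$. By (T) this forces $g=0$, and so $\xi=0$.
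\end{proof}

\begin{remk}
For $n\geq3$, the same argument gives the presentation on the Gabriel quiver found in~\cite{BS24}. Delete from $Q_\circ^\pi$ each $x_j$ or $y_j$ which is not arrow-defining, and replace it in~\eqref{eq:rels} by an equivalent product of arrow-defining paths. Such a product exists by the first step of the proof, and all three steps then apply as written. If $J\subseteq B_Q$ is the span of the nonconstant paths, then $ef=xy\in J^2$, so the arrow-defining classes form a basis of $J/J^2$. The new ideal of relations therefore lies in the square of the arrow ideal.
\end{remk}

\end{document}
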